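\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rigdim}{rigdim}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Cluster-tilting modules over blocks of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of finite groups which have a $d$-cluster-tilting
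module. In particular, a representation-infinite block has one if and only if
$d=3$, the defect group is quaternion of order $8$ and there are three simple
modules. This completes work of Erdmann--Holm and B\"ohmler--Marczinzik. The
proof rests on a result valid for all blocks: if a generator has no
self-extensions in degrees $1$ and $2$ and its endomorphism algebra has finite
global dimension, then all ordinary characters of the block are $p$-rational.
Hence every block with a character which is not $p$-rational has rigidity
dimension at most $3$. We also apply the method to selfinjective quivers with
potential arising from closed surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a
finite group and let $B$ be a block of $kG$ with defect group $D\neq1$. In this
article we obtain
\begin{enumerate}
\item the list of all pairs $(B,d)$ such that $B$ has a $d$-cluster-tilting
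  module,
\item an arithmetic obstruction, for arbitrary $D$, to the existence of
  generators with few self-extensions whose endomorphism algebras have finite
  global dimension, and
\item an analogous obstruction for selfinjective quivers with potential.
\end{enumerate}

These questions come from Iyama's higher Auslander--Reiten theory
\cite{Iya07a}. A module $M$ over a finite dimensional algebra $A$ is
\emph{$d$-cluster-tilting} if
\begin{align*}
  \add M&=\{X\mid\Ext^i_A(M,X)=0\text{ for }0<i<d\}\\
        &=\{X\mid\Ext^i_A(X,M)=0\text{ for }0<i<d\}.
\end{align*}
For $d=1$ such a module exists precisely when $A$ is representation-finite,
which for a block means that $D$ is cyclic. For $d\geq2$, many examples are
known to come from fractionally Calabi--Yau algebras \cite{DI,CDIM,CIM}, but it
is hard to decide whether a given algebra has such a module.

We recall what is known for blocks. Erdmann and Holm \cite{EH} proved that a
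selfinjective algebra with a cluster-tilting module has complexity at most one.
Hence $D$ must be cyclic or generalized quaternion. The cyclic case follows
from the classification for symmetric Nakayama algebras by Darp\"o and
Kringeland \cite{DK}. Erdmann and Holm asked whether a representation-infinite
block can occur. B\"ohmler and Marczinzik \cite{BM} showed that it can, by
finding a $3$-cluster-tilting module over the principal $2$-block of
$\SL_2(5)$. Further examples, over weighted surface algebras, are due to
Erdmann. To our knowledge it has remained open which blocks with generalized
quaternion defect groups have a cluster-tilting module.

Our main result settles this. We write $\ell(B)$ for the number of simple
$B$-modules and $\Irr(B)$ for the set of ordinary irreducible characters in
$B$.

\begin{theorem}[see Theorem \ref{thm:classification}]\label{intro:class}
Let $d\geq2$. The block $B$ has a $d$-cluster-tilting module if and only if one
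of the following holds:
\begin{enumerate}
\item $p$ is odd, $|D|=p$, $\ell(B)=p-1$ and $d=2p-3$;
\item $|D|=7$, $\ell(B)\in\{3,6\}$ and $d=2$;
\item $D\cong Q_8$, $\ell(B)=3$ and $d=3$.
\end{enumerate}
\end{theorem}

The new part is that the example of \cite{BM} is, up to derived equivalence,
the only representation-infinite one.

Our proof resembles the strategy by which Jasso shows that $\tau^2$-stable tilting
sheaves exist only on three types of weighted projective lines
\cite[Sec.~3]{Jas}. It has two steps. First, the object is stable under a power
of the translation, and Serre duality then forbids certain periods. Second,
this stability is tested against numerical invariants on the Grothendieck
group, in his case rank and degree. For blocks the first step works with the
syzygy functor as the translation, and it leaves $d=3$ in the quaternion case.
For the second step we use ordinary characters. A modular representation need
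not have an ordinary character, and the following result, which holds for
arbitrary defect groups, provides what is needed.

\begin{theorem}[see Theorem \ref{thm:characters}]\label{intro:char}
Let $M$ be a basic generator for $B$ such that
$\Ext^1_B(M,M)=\Ext^2_B(M,M)=0$ and $\End_B(M)$ has finite global dimension.
Then the indecomposable summands of $M$ lift to lattices over the Witt vectors
of $k$, and their characters form a basis of $\ZZ\Irr(B)$. In particular, $M$
has $|\Irr(B)|$ indecomposable summands, and every character in $\Irr(B)$ is
$p$-rational.
\end{theorem}

The \emph{rigidity dimension} $\rigdim A$ of Chen, Fang, Kerner, Koenig and
Yamagata \cite{CFKKY} is the supremum of the dominant dimensions of the
algebras $\End_A(M)$ of finite global dimension, where $M$ is a
generator-cogenerator. They showed that it is finite for non-semisimple group
algebras. Theorem \ref{intro:char} gives the uniform bound $\rigdim B\leq3$
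whenever some character in $B$ is not $p$-rational, for example whenever $D$ is
abelian but not elementary abelian, see Corollary \ref{cor:rigdim}.

Theorem \ref{intro:char} is a special case of a statement about arbitrary flat
deformations, Theorem \ref{thm:split}. Its proof combines Green's lifting
theorem \cite{Gre} with Eilenberg's theorem on the Cartan determinant
\cite{Eil}, in the manner of Brauer's factorization of the Cartan matrix.
Deforming a potential instead of passing to Witt vectors, we obtain the
following.

\begin{theorem}[see Theorem \ref{thm:surfaces}]\label{intro:surf}
Over an algebraically closed field of characteristic zero, let $J$ be the
Jacobian algebra of a weighted triangulation without loops of a closed oriented
surface, and suppose that $J$ is finite dimensional and selfinjective. If some
weight is at least $3$, then $J$ has no $d$-cluster-tilting module for any
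$d\geq3$.
\end{theorem}

Some condition on the weights is needed. The tetrahedron with all weights equal
to $1$ gives one of the selfinjective algebras of type $(2,2,2,2;\lambda)$ in
\cite{Jas}. It is the trivial extension of a tubular algebra \cite{ES} and has
a $3$-cluster-tilting module by the construction in \cite{DI}. We do not decide
the remaining surfaces, where all weights are $1$ or $2$.

Finally, we fix our conventions. The field $k$ is always algebraically closed,
and it has characteristic $p>0$ whenever blocks are discussed. Modules are
finitely generated right modules unless stated otherwise. We write $(-)^*$ for
the $k$-dual, $\Omega$ for the syzygy and $\sHom$ for morphisms modulo those
factoring through projectives. For a ring $R$, we denote by $\K_0(R)$ the
Grothendieck group of finitely generated projective $R$-modules.

\section{Preliminaries}

\subsection{Cluster-tilting modules over symmetric algebras}

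\begin{theorem}\label{thm:ct}
Let $M$ be a $d$-cluster-tilting module over a finite dimensional algebra $A$.
\begin{enumerate}
\item \cite{Iya07b} The module $M$ is a generator, and $\End_A(M)$ has global
  dimension at most $d+1$.
\item \cite{EH} If $A$ is selfinjective and $d\geq2$, then every $A$-module has
  a projective resolution whose terms have bounded dimension.
\end{enumerate}
\end{theorem}

Let $A$ be symmetric. For $i>0$ we have
$\Ext^i_A(X,Y)\cong\sHom_A(\Omega^iX,Y)$, and Serre duality in the stable
category reads
\begin{equation}\label{eq:serre}
  \sHom_A(X,Y)\cong\sHom_A(Y,\Omega X)^*.
\end{equation}
Thus the existence of a $d$-cluster-tilting module depends only on the
triangulated stable category. By \cite{Ric}, it is invariant under derived
equivalences between symmetric algebras. If $A$ is not semisimple, then a
$d$-cluster-tilting module has a non-projective summand.

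We use the following two known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \cite{DK} The connected symmetric Nakayama algebra with $e$ simple
  modules and Loewy length $ae+1$, where $a\geq1$, has a $2$-cluster-tilting
  module if and only if $(a,e)\in\{(1,3),(1,6),(2,3)\}$.
\item \cite{BM} In characteristic $2$, the principal block of $k\SL_2(5)$ has a
  $3$-cluster-tilting module.
\end{enumerate}
\end{theorem}

\subsection{Orders and lifts}\label{sec:orders}

Let $\OO$ be a complete discrete valuation ring with uniformizer $\pi$, residue
field $k$ and field of fractions $K$. An \emph{order} is an $\OO$-algebra $A$
which is free of finite rank over $\OO$. A \emph{lattice} is an $A$-module
which is free over $\OO$. We write $\bar L=L/\pi L$ and $KL=K\otimes_\OO L$,
and likewise $\bar A$ and $KA$. A \emph{lift} of an $\bar A$-module $M$ is a
lattice $L$ with $\bar L\cong M$. Projective $\bar A$-modules have projective
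lifts, and a lattice whose reduction is projective is itself projective.

The next lemma is standard; part (1) goes back to Green \cite{Gre}.

\begin{lemma}\label{lem:lift}
Let $A$ be an order and let $M,M'$ be $\bar A$-modules.
\begin{enumerate}
\item If $\Ext^2_{\bar A}(M,M)=0$, then $M$ has a lift.
\item If $\Ext^1_{\bar A}(M,M')=0$ and $L,L'$ are lifts of $M,M'$, then
  reduction induces an isomorphism
  $\Hom_A(L,L')/\pi\Hom_A(L,L')\cong\Hom_{\bar A}(M,M')$.
\item If $\Ext^1_{\bar A}(M,M)=0$, then any two lifts of $M$ are isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that the action on $M$ has been lifted to a matrix representation
of $A$ over $\OO/\pi^r$. Lift it further to an $\OO$-linear map $\rho$ with
values in matrices over $\OO/\pi^{r+1}$, and write
$\rho(a)\rho(b)-\rho(ab)=\pi^rc(a,b)$. Then $c$ is a Hochschild $2$-cocycle of
$\bar A$ with values in $\End_k(M)$. Its class lies in
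$\Ext^2_{\bar A}(M,M)=0$, so $\rho$ can be made multiplicative without changing
it modulo $\pi^r$. Then $\rho(1)$ is an invertible idempotent, hence equal to
$1$. Now pass to the limit.

(2) Since $L$ is free over $\OO$, we have
$\Ext^i_A(L,M')\cong\Ext^i_{\bar A}(M,M')$. Apply $\Hom_A(L,-)$ to
$0\to L'\xrightarrow{\pi}L'\to M'\to0$. We see that multiplication by $\pi$ is
surjective on $\Ext^1_A(L,L')$. This module therefore vanishes by Nakayama's
lemma, and the claim follows.

(3) By (2) the identity of $M$ lifts, and any lift of it is an isomorphism.
\end{proof}

\subsection{Blocks}

We refer to \cite{Lin,Nav} for block theory. Let $B$ be a block of $kG$ with
defect group $D\neq1$. Fix a maximal $B$-Brauer pair and let $\F$ be the
associated fusion system on $D$. If $Z\leq D$ and $(Z,b)$ is the Brauer pair
contained in the maximal one, then $\Aut_\F(Z)=N_G(Z,b)/C_G(Z)$. If $Z$ is
normal in $D$, then $D/C_D(Z)$ is a Sylow $p$-subgroup of $\Aut_\F(Z)$.

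\begin{theorem}\label{thm:blocks}
The following statements hold.
\begin{enumerate}
\item \cite{Lin} As a $kD$-bimodule, $kD$ is a direct summand of $B$.
\item \cite{Lin,Ric} If $D$ is cyclic, then $e:=\ell(B)=|\Aut_\F(D)|$ divides
  $p-1$, and $B$ is derived equivalent to the connected symmetric Nakayama
  algebra with $e$ simple modules and Loewy length $|D|$.
\item \cite{Erd} If $D$ is generalized quaternion, then $\Omega^4X\cong X$ for
  every indecomposable non-projective $B$-module $X$.
\item \cite{Ols,Erd,Hol,Eis} If $D\cong Q_8$, then either $B$ is Morita
  equivalent to $kQ_8$, or $\ell(B)=3$ and $B$ is derived equivalent to the
  principal block of $k\SL_2(5)$.
\end{enumerate}
\end{theorem}

A character $\chi$ of $G$ is \emph{$p$-rational} if $\chi(u^jy)=\chi(uy)$ for
every $p$-element $u$, every $p$-regular $y\in C_G(u)$ and every $j$ prime to
$p$. We record a standard consequence of Brauer's orthogonality relations.

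\begin{lemma}\label{lem:fusion}
Suppose that all characters in $\Irr(B)$ are $p$-rational. Then
$\Aut_\F(Z)=\Aut(Z)$ for every cyclic subgroup $Z$ of $D$. If $Z$ is also
normal in $D$, then $|D:C_D(Z)|$ is the $p$-part of $|\Aut(Z)|$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be generators of $Z$, let $H=C_G(Z)$ and let $(Z,b)$ be as
above. The generalized decomposition numbers are defined by
$\chi(uy)=\sum_\varphi d^u_{\chi\varphi}\varphi(y)$, where $\varphi$ runs
through the irreducible Brauer characters of $H$. The sum
\[
  \sum_{\chi\in\Irr(G)}d^u_{\chi\varphi}\,\overline{d^v_{\chi\psi}}
\]
vanishes if $u$ and $v$ are not conjugate in $G$. If $u=v$, it equals the
Cartan invariant $c_{\varphi\psi}$ of $kH$. See \cite[Ch.~5]{Nav}.

Fix $\varphi$ in $b$. For $\chi\notin\Irr(B)$, both $d^u_{\chi\varphi}$ and
$d^v_{\chi\varphi}$ vanish by Brauer's second main theorem. For
$\chi\in\Irr(B)$ they are equal by hypothesis. So for $\psi=\varphi$ the sum
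equals $c_{\varphi\varphi}>0$, and $v=g^{-1}ug$ for some $g\in N_G(Z)$. Then
$d^v_{\chi\varphi}=d^u_{\chi\varphi'}$ for all $\chi$, where $\varphi'$ is the
conjugate of $\varphi$ under $g$. Therefore
$c_{\varphi\varphi'}=c_{\varphi\varphi}\neq0$. Thus $\varphi'$ lies in $b$ and
$g\in N_G(Z,b)$. This proves the first claim, and the second follows from the
Sylow property recalled above.
\end{proof}

\subsection{Selfinjective quivers with potential}\label{sec:QP}

Let $Q$ be a finite quiver, with paths composed from left to right. Let $R$ be
$k$ or $k[[s]]$, and let $W$ be an $R$-linear combination of cycles of length
at least $2$. The Jacobian algebra $A=\Jac_R(Q,W)$ is the quotient of the
complete path algebra over $R$ by the closed ideal $I$ generated by the cyclic
derivatives $\partial_aW$. Write $\partial_aW=\sum_b(\partial_{a,b}W)\,b$, where
$b$ runs through the arrows.

Put $S=R^{Q_0}$. Let $V$ be the $R$-span of the arrows and $V'$ that of the
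reversed arrows $a'$. There is a complex of left $A$-modules
\begin{equation}\label{eq:complex}
  A\xrightarrow{\ \delta_3\ }A\otimes_SV'\xrightarrow{\ \delta_2\ }
  A\otimes_SV\xrightarrow{\ \delta_1\ }A\longrightarrow S\longrightarrow0
\end{equation}
with
\[
  \delta_3(x)=\sum_axa\otimes a',\qquad
  \delta_2(x\otimes a')=\sum_bx\,\partial_{a,b}W\otimes b,\qquad
  \delta_1(x\otimes b)=xb.
\]
It is exact from $A\otimes_SV$ onwards. Indeed, if $\mathfrak a$ is the arrow
ideal, then $A\otimes_SV=\mathfrak a/I\mathfrak a$, and
$\ker\delta_1=I/I\mathfrak a$ is generated by the $\partial_aW$ as a left
module. Here and below we use that the complete path algebra is linearly
compact, so that continuous linear maps have closed images.

\begin{proposition}[{\cite[Thm.~3.7]{HI}}]\label{prop:HI}
Let $R=k$ and let $W$ involve only cycles of length at least $3$. If $A$ is
finite dimensional and selfinjective, then \eqref{eq:complex} is also exact at
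$A\otimes_SV'$.
\end{proposition}

\section{Proofs of the main results}

We begin with the first step of the proof. Part (1) below is well known,
see \cite{Iya07a,EH}. Part (2) is the counterpart of the exclusion of odd
periods in \cite[Sec.~3]{Jas}.

\begin{proposition}\label{prop:stable}
Let $A$ be a symmetric algebra and $M$ a $d$-cluster-tilting $A$-module, where
$d\geq2$. Let $X$ be an indecomposable non-projective summand of $M$.
\begin{enumerate}
\item The module $\Omega^{d+1}X$ is a summand of $M$.
\item If $\Omega^rX\cong X$ with $r\geq1$, then $r\geq d+1$.
\item If $\Omega^4X\cong X$, then $d=3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $0<i<d$, Serre duality \eqref{eq:serre} gives
\[
  \Ext^i_A(M,\Omega^{d+1}X)\cong\sHom_A(\Omega^{d+1}X,\Omega^{i+1}M)^*
  \cong\Ext^{d-i}_A(X,M)^*=0.
\]

(2) We have $\Ext^r_A(X,X)\cong\sEnd_A(X)\neq0$, so $r\geq2$. Then
\[
  \Ext^{r-1}_A(X,X)\cong\sHom_A(X,\Omega X)\cong\sEnd_A(X)^*\neq0,
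\]
so $r-1\geq d$.

(3) By (2) we have $d\leq3$. If $d=2$, then $\Omega^3X$ is a summand of $M$ by
(1). But $\Ext^1_A(\Omega^3X,X)\cong\sEnd_A(X)\neq0$, a contradiction.
\end{proof}

The second step depends on the following result. We keep the notation of
Section \ref{sec:orders}.

\begin{theorem}\label{thm:split}
Let $A$ be an order and let $M=M_1\oplus\dots\oplus M_n$ be a basic generator
for $\bar A$, with each $M_i$ indecomposable. Suppose that
$\Ext^1_{\bar A}(M,M)=\Ext^2_{\bar A}(M,M)=0$ and that
$\Gamma=\End_{\bar A}(M)$ has finite global dimension. Then each $M_i$ has a
lift $L_i$, unique up to isomorphism, and the following hold.
\begin{enumerate}
\item Every simple $KA$-module has endomorphism ring $K$.
\item If $KA$ is semisimple, then $[KL_1],\dots,[KL_n]$ is a basis of
  $\K_0(KA)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The lifts exist and are unique by Lemma \ref{lem:lift}. The lifts of the
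projective summands are the indecomposable projective $A$-modules, so
$L=\bigoplus_iL_i$ is a generator. By Lemma \ref{lem:lift}(2),
$\Lambda=\End_A(L)$ is an order with $\bar\Lambda\cong\Gamma$. Hence the
modules $P_i=\Hom_A(L,L_i)$ form a basis of $\K_0(\Lambda)$.

Consider the bilinear forms
\[
  \langle P,P'\rangle=\operatorname{rank}_\OO\Hom_\Lambda(P,P')
  \quad\text{and}\quad
  \langle P,P'\rangle=\dim_K\Hom_{K\Lambda}(P,P')
\]
on $\K_0(\Lambda)$ and $\K_0(K\Lambda)$ respectively. Extension of scalars
\[
  \iota\colon\K_0(\Lambda)\to\K_0(K\Lambda)
\]
preserves these forms. We have
$\langle P_i,P_j\rangle=\dim_k\Hom_{\bar A}(M_i,M_j)$, so the Gram matrix of
the first form is the Cartan matrix of $\Gamma$. Its determinant is $\pm1$,
since $\Gamma$ has finite global dimension and $k$ is algebraically closed
\cite{Eil}. In particular, $\iota$ is injective.

We claim that $\iota$ is surjective. Every $K\Lambda$-module has the form $KY$
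for a $\Lambda$-lattice $Y$. A projective resolution of $Y$ consists of
lattices, so it reduces to a projective resolution of $\bar Y$ over $\Gamma$. A
sufficiently high syzygy of $Y$ therefore has projective reduction, and so is
projective. Thus $Y$ has a finite projective resolution. When $KY$ is
projective, this expresses $[KY]$ as an element of the image of $\iota$.

It follows that $\iota$ is an isometry, and that the form on $\K_0(K\Lambda)$
is unimodular. Let $U$ be a simple $K\Lambda$-module with projective cover $P$,
and put $f=\dim_K\End_{K\Lambda}(U)$. For each projective module $P'$ we have
$\langle P,P'\rangle=f\cdot[P':U]$, so $\langle P,-\rangle$ takes values in
$f\ZZ$. But $[P]$ belongs to a basis of $\K_0(K\Lambda)$, so by unimodularity
$\langle P,-\rangle$ takes the value $1$. Hence $f=1$.

Since $KL$ is a generator, $KA$ is Morita equivalent to
$\varepsilon K\Lambda\varepsilon$ for an idempotent $\varepsilon$. The simple
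modules over this algebra are the non-zero modules $U\varepsilon$, and
$U\varepsilon$ has the same endomorphism ring as $U$. This proves (1). If $KA$
is semisimple, then $\Hom_{KA}(KL,-)$ is a Morita equivalence sending $KL_i$ to
$KP_i$, and (2) follows.
\end{proof}

We can now test stability against the Grothendieck group. The sign below plays
the part of the shift of slopes in \cite{Jas}.

\begin{proposition}\label{prop:sign}
Let $A$ be an order such that $KA$ is semisimple and $\bar A$ is symmetric. Let
$M$ be a $d$-cluster-tilting $\bar A$-module with $d\geq3$, and let $X$ be an
indecomposable non-projective summand of $M$. Then $d$ is odd and
$\Omega^{d+1}X\cong X$.
\end{proposition}
\begin{proof}
We may assume that $M$ is basic. By Theorem \ref{thm:ct}(1), Theorem
\ref{thm:split} applies. Let $X=M_i$. By Proposition \ref{prop:stable}(1) we
have $\Omega^{d+1}M_i\cong M_j$ for some $j$. The lattice $\Omega^{d+1}L_i$ is
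a lift of $M_j$, so it is isomorphic to $L_j$. Hence
\[
  [KL_j]\equiv(-1)^{d+1}[KL_i]
\]
modulo the classes of the projective lattices. By Theorem \ref{thm:split}(2),
the classes of the non-projective $L_h$ form a basis of this quotient. So $j=i$
and $d+1$ is even.
\end{proof}

Let $B$ be a block of $kG$. We take for $\OO$ the ring of Witt vectors of $k$,
and we let $B_\OO$ be the block of $\OO G$ which lifts $B$.

\begin{theorem}\label{thm:characters}
Let $M$ be a basic generator for $B$ such that
$\Ext^1_B(M,M)=\Ext^2_B(M,M)=0$ and $\End_B(M)$ has finite global dimension.
Then the indecomposable summands of $M$ lift to $B_\OO$-lattices whose
characters form a basis of $\ZZ\Irr(B)$, and every character in $\Irr(B)$ is
$p$-rational.
\end{theorem}
\begin{proof}
The algebra $KB_\OO$ is semisimple, and by Theorem \ref{thm:split}(1) its
simple modules are absolutely simple. Their characters are therefore exactly
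the elements of $\Irr(B)$. The first claim now follows from Theorem
\ref{thm:split}(2). Moreover, every $\chi\in\Irr(B)$ takes values in $K$.

The field $K$ contains all roots of unity of order prime to $p$. Since $p$ is a
uniformizer of $\OO$, the $p^a$-th cyclotomic polynomial is irreducible over
$K$ by Eisenstein's criterion. So for each $j$ prime to $p$ there is a
$K$-automorphism of $K(\zeta_{p^a})$ sending $\zeta_{p^a}$ to $\zeta_{p^a}^j$.
Let $p^a$ be the $p$-part of $|G|$. For a $p$-element $u$ and a $p$-regular
$y\in C_G(u)$, this automorphism sends $\chi(uy)$ to $\chi(u^jy)$. Hence $\chi$
is $p$-rational.
\end{proof}

\begin{corollary}\label{cor:rigdim}
If some character in $\Irr(B)$ is not $p$-rational, then $\rigdim B\leq3$. This
is the case if $D$ is abelian but not elementary abelian, and if $D$ is
dihedral, semidihedral or generalized quaternion of order at least $16$.
\end{corollary}
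\begin{proof}
By M\"uller's theorem \cite{Mul}, the endomorphism algebra of a
generator-cogenerator $M$ has dominant dimension at least $4$ if and only if
$\Ext^1_B(M,M)=\Ext^2_B(M,M)=0$. So the first claim follows from Theorem
\ref{thm:characters}.

For the second claim we apply Lemma \ref{lem:fusion}. If $D$ is abelian, take
$Z$ cyclic of order $p^2$. Then $|D:C_D(Z)|=1$, while $p$ divides $|\Aut(Z)|$.
In the other cases take $Z$ cyclic of index $2$. Then $|D:C_D(Z)|=2$, while $4$
divides $|\Aut(Z)|$.
\end{proof}

Before the classification we treat the remaining Nakayama algebras. The
following lemma is contained in \cite{DK}, and we include a proof for
convenience.

\begin{lemma}\label{lem:nakayama}
Let $N$ be the connected symmetric Nakayama algebra with $e$ simple modules and
Loewy length $e+1$, where $e$ is even. Then every indecomposable non-projective
$N$-module has $\Omega$-period $2e$. If $T$ is a simple module, then
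$N\oplus T$ is $(2e-1)$-cluster-tilting.
\end{lemma}
\begin{proof}
Label the simple modules by $\ZZ/e\ZZ$, in the order in which they occur in the
radical series. An indecomposable non-projective module $Y$ is determined by
its top $t$ and its length $l\in\{1,\dots,e\}$, and $\Omega$ sends $(t,l)$ to
$(t+l,e+1-l)$. Thus $\Omega^2$ sends $(t,l)$ to $(t+1,l)$. Odd powers of
$\Omega$ change the length, because $e+1$ is odd. This proves the first claim.

For a simple module $T'$, we have $\sHom_N(T',Y)\neq0$ if and only if
$T'\cong\soc Y$. Indeed, an embedding $T'\to Y$ cannot extend to the injective
envelope of $T'$. The modules $\Omega^iT$ for $i=2,4,\dots,2e-2$ are the simple
modules other than $T$. So $\Ext^i_N(T,Y)$ vanishes for these $i$ if and only
if $\soc Y\cong T$. Likewise,
$\Ext^{i-1}_N(T,Y)\cong\sHom_N(\Omega^iT,\Omega Y)$ vanishes for these $i$ if
and only if $\soc\Omega Y\cong T$, that is, if and only if $Y$ has top $T$.
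Since $l\leq e$, both conditions hold precisely when $Y\cong T$. Finally,
\eqref{eq:serre} gives $\Ext^i_N(Y,T)\cong\Ext_N^{2e-1-i}(T,Y)^*$ for
$0<i<2e-1$, which yields the other orthogonality condition.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $B$ be a block with defect group $D\neq1$ and let $d\geq2$. Then $B$ has a
$d$-cluster-tilting module if and only if one of the following holds:
\begin{enumerate}
\item $p$ is odd, $|D|=p$, $\ell(B)=p-1$ and $d=2p-3$;
\item $|D|=7$, $\ell(B)\in\{3,6\}$ and $d=2$;
\item $D\cong Q_8$, $\ell(B)=3$ and $d=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
In cases (1) and (2), a $d$-cluster-tilting module exists by Theorem
\ref{thm:blocks}(2), together with Lemma \ref{lem:nakayama} and Theorem
\ref{thm:known}(1) respectively. In case (3) it exists by Theorems
\ref{thm:blocks}(4) and \ref{thm:known}(2).

Conversely, let $M$ be a basic $d$-cluster-tilting $B$-module, and let $X$ be
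an indecomposable non-projective summand of $M$. By Theorem
\ref{thm:blocks}(1), the trivial $kD$-module is a summand of the restriction of
the $B$-module $k\otimes_{kD}B$. By Theorem \ref{thm:ct}(2), it therefore has a
projective resolution with terms of bounded dimension. So $D$ contains no
subgroup $C_p\times C_p$, which means that $D$ is cyclic or generalized
quaternion.

\emph{Suppose that $D$ is generalized quaternion.} Theorem \ref{thm:blocks}(3)
and Proposition \ref{prop:stable}(3) give $d=3$. By Theorem \ref{thm:ct}(1),
$M$ satisfies the hypotheses of Theorem \ref{thm:characters}, so all characters
in $\Irr(B)$ are $2$-rational. Corollary \ref{cor:rigdim} now forces $|D|=8$.

By Theorem \ref{thm:blocks}(4), it remains to exclude that $B$ is Morita
equivalent to $kQ_8$. Let $Y$ be a $kQ_8$-module with
$\Ext^1_{kQ_8}(Y,Y)=H^1(Q_8,\End_kY)=0$. As $Q_8$ is a $2$-group, $\End_kY$ is
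then a free module \cite[Ch.~IX, Thm.~5]{Ser}. Hence
$\sEnd(Y)=\widehat H^0(Q_8,\End_kY)=0$ and $Y$ is projective. This contradicts
the existence of $X$, so we are in case (3).

\emph{Suppose that $D$ is cyclic}, and put $e=\ell(B)$. If $d=2$, then Theorems
\ref{thm:blocks}(2) and \ref{thm:known}(1) show that $(|D|,e)$ is one of
$(4,3)$, $(7,6)$ and $(7,3)$. The first pair is impossible because $e$ divides
$p-1$. So we are in case (2).

Let $d\geq3$. By Theorem \ref{thm:characters} and Lemma \ref{lem:fusion}, we
have $\Aut_\F(D)=\Aut(D)$. This group has order $e$, which is prime to $p$.
Hence $|D|=p$ and $e=p-1$. If $p=2$, then $B$ is derived equivalent to
$k[x]/(x^2)$ and $\Omega X\cong X$, contrary to Proposition
\ref{prop:stable}(2). So $p$ is odd and $e$ is even, and $X$ has period $2e$ by
Lemma \ref{lem:nakayama}. Proposition \ref{prop:sign} shows that $2e$ divides
$d+1$, and Proposition \ref{prop:stable}(2) shows that $d+1\leq2e$. Therefore
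$d=2p-3$, and we are in case (1).
\end{proof}

The bound in Corollary \ref{cor:rigdim} is sharp. A block with $|D|=7$ and
$\ell(B)=3$ has a character which is not $7$-rational, by Lemma
\ref{lem:fusion}. It also has a $2$-cluster-tilting module, so its rigidity
dimension is $3$. The same example shows that the vanishing of $\Ext^2$ cannot
be dropped from Theorem \ref{thm:characters}.

We turn to quivers with potential. First we show that deformations of the
potential give orders.

\begin{proposition}\label{prop:flat}
Let $W$ be a potential over $k$ involving only cycles of length at least $3$,
and suppose that $J=\Jac_k(Q,W)$ is finite dimensional and selfinjective. Let
$c$ be a cycle of length at least $2$ and let $\OO=k[[s]]$. Then
$A=\Jac_\OO(Q,W+sc)$ is an order with $\bar A\cong J$.
\end{proposition}
\begin{proof}
We have $A/sA\cong J$, so $A$ is finitely generated over $\OO$ by the
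topological Nakayama lemma. The arrows are nilpotent modulo $s$, so they lie in
the radical of $A$. Let $T=\{x\in A\mid sx=0\}$, a two-sided ideal. We must
show that $T=0$.

We use the complex \eqref{eq:complex} for $A$, which reduces modulo $s$ to the
complex for $J$. Let $x\in T$. Since $S$ is torsion-free, $x=\delta_1(y)$ for
some $y$. Then $\delta_1(sy)=0$, so $sy=\delta_2(z)$ for some $z$. Modulo $s$
the element $z$ is a cycle, so $z=\delta_3(w)+sz'$ for some $w$ and $z'$ by
Proposition \ref{prop:HI}. Consequently $s(y-\delta_2(z'))=0$, that is,
$y-\delta_2(z')\in T\otimes_SV$. Applying $\delta_1$ shows that $x\in TV$.
Hence $T=TV$, and $T=0$ by Nakayama's lemma.
\end{proof}

Consider a triangulation of a closed oriented surface in which every edge has
two distinct endpoints. Its quiver $Q$ has a vertex for each edge and an arrow
for each corner of each triangle, oriented clockwise inside the triangle. Each
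triangle $\Delta$ gives a $3$-cycle $t_\Delta$. Each puncture $q$ of valency
$v_q$ gives a cycle $c_q$ of length $v_q$. Choose scalars $\lambda_q\neq0$ and
positive integer weights $m_q$ with $m_qv_q\geq3$, and put
\[
  W=\sum_\Delta t_\Delta-\sum_q\lambda_qc_q^{m_q}.
\]
In characteristic zero, the algebra $J=\Jac_k(Q,W)$ is finite dimensional and
symmetric apart from a few degenerate cases, see \cite{Lad,ES}.

\begin{theorem}\label{thm:surfaces}
Suppose that $k$ has characteristic zero, that $J$ is finite dimensional and
selfinjective, and that $m_q\geq3$ for some puncture $q$. Then
$\rigdim J\leq3$. In particular, $J$ has no $d$-cluster-tilting module for any
$d\geq3$.
\end{theorem}
\begin{proof}
Write $m=m_q$ and $v=v_q$. By Proposition \ref{prop:flat},
$A=\Jac_\OO(Q,W+sc_q)$ is an order over $\OO=k[[s]]$ which reduces to $J$.
Suppose that $\rigdim J\geq4$. By M\"uller's theorem, Theorem
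\ref{thm:split}(1) applies, and $KA$ is split modulo its radical. Hence, for
every field extension $K'$ of $K$ and every finite dimensional
$K'\otimes_KKA$-module, the traces of the elements of $A$ lie in $K$.

Embed $\OO$ into $\OO'=k[[\mu]]$ by $s\mapsto m\lambda_q\mu^{v(m-1)}$. Define a
representation of $Q$ by placing $\OO'$ at each of the $v$ distinct edges
incident to $q$ and $0$ elsewhere. Let the arrows of $c_q$ act by $\mu$ and all
other arrows by $0$.

We check the relations. A triangle has at most one corner at $q$, so every
cyclic derivative of $t_\Delta$ acts as zero. So do the cyclic derivatives of
$c_{q'}^{m_{q'}}$ for $q'\neq q$. For an arrow $a$ of $c_q$, the element
$\partial_a(sc_q-\lambda_qc_q^m)$ acts as
\[
  \bigl(s-m\lambda_q\mu^{v(m-1)}\bigr)\mu^{v-1}=0.
\]
The action is continuous, since paths of length $r$ act by multiples of
$\mu^r$. We thus obtain an $\OO'\otimes_\OO A$-module.

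The cycle $c_q$, based at any of its vertices, acts on this module with trace
$\mu^v$. The $\mu$-adic valuation of each non-zero element of $K=k((s))$ is a
multiple of $v(m-1)$. As $m\geq3$, we have $\mu^v\notin K$, a contradiction.
Therefore $\rigdim J\leq3$. The last claim follows from Theorem
\ref{thm:ct}(1) and M\"uller's theorem.
\end{proof}

\end{document}
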